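\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal B}
\newcommand\K{\mathcal K}
\newcommand\w{\omega}
\renewcommand\Re{\operatorname{Re}}
\newcommand\err{\operatorname{err}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\diam{\operatorname{diam}}

\begin{document}
\title[A short proof of the Falk--Nussbaum theorem]
{Positive $C^m$ Eigenfunctions and Bounds for Hausdorff Dimension:
a Short Proof of the Falk--Nussbaum Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum bound the Hausdorff dimension of the invariant set of an
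iterated function system by trapping the spectral radius of a
Perron--Frobenius operator $L_s$ between the spectral radii of two
nonnegative collocation matrices. Their argument rests on a strictly positive
$C^m$ eigenfunction, supplied by generalized Kre{\u\i}n--Rutman theory. We
give a short proof of their theorem, with no loss in hypotheses or constants,
by working with the iterates $L_s^k1$. The matrix bounds follow by induction
on $k$ and need no eigenfunction. The eigenfunction and the spectral gap in
$C^m$ follow from elementary estimates for the single quantity
$\|w\|_{C^m}/\min w$. Finite and infinite systems are treated together.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the theory behind a method of Falk and Nussbaum \cite{FN}
(see also \cite{FN1}, \cite{FN2}) for bounding the Hausdorff dimension of the
invariant set of an iterated function system. Given contracting maps
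$\theta_\beta$ and positive weights $b_\beta$, $\beta\in\B$, put
\begin{equation}
\label{Ls}
(L_sf)(x)=\sum_{\beta\in\B}b_\beta(x)^sf(\theta_\beta(x)),
\end{equation}
and let $\lambda_s=r(L_s)$ be the spectral radius of $L_s$ on continuous
functions. For suitably separated conformal maps and
$b_\beta=|\theta_\beta'|$, it has long been known that the dimension is the
number $s_*$ at which $\lambda_s$ crosses $1$.

The main result of \cite{FN} is spread over several statements there, and has
four parts.
\begin{enumerate}
\item[(I)] If the data are $C^m$, $m\ge1$, then $L_s$ has a strictly positive
$C^m$ eigenfunction $v_s$ with eigenvalue $\lambda_s$. On $C^m$ this
eigenvalue is algebraically simple, there is a spectral gap, the normalized
iterates converge, and the essential spectral radius is at most
$c^m\lambda_s$, where $c$ is the contraction rate \cite[Theorem 5.1]{FN}.
\item[(II)] The ratios $D^jv_s/v_s$ obey explicit bounds, both for general
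systems on the line and for the maps $1/(z+\beta)$
\cite[Theorems 6.1, 6.4, 6.5, 7.8, 7.10]{FN}.
\item[(III)] Linear or bilinear interpolation on a mesh of size $h$ gives
explicit nonnegative matrices with
$r(A_s)\le\lambda_s\le r(B_s)\le(1+O(h^2))r(A_s)$. For infinite continued
fraction systems the first two inequalities survive truncation
\cite[Sections 3, 4, 8]{FN}.
\item[(IV)] The map $s\mapsto\lambda_s$ is log convex and strictly
decreasing, and the matrices give upper and lower bounds for $s_*$ which
converge to $s_*$ \cite[Sections 3, 4, 9]{FN}.
\end{enumerate}
We prove (I) as Theorem~\ref{thm:exist}, (II) as Theorems~\ref{thm:1d}
and~\ref{thm:mobius}, (III) as Theorems~\ref{thm:matrix}
and~\ref{thm:trunc}, and (IV) as Theorem~\ref{thm:dim}. Like \cite{FN}, we
quote the classical identification of $s_*$ with the dimension. The numerical
values in \cite{FN} are floating point evaluations of the method, and we do
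not recompute them.

In \cite{FN}, parts (II)--(IV) are deduced from (I). Part (I) is quoted from
a long paper of Nussbaum \cite{N16}, which treats a wider class of operators
by extensions of the Kre{\u\i}n--Rutman theorem to noncompact maps. A second
existence theorem is needed for infinite systems. Later work on the method
also starts from the eigenfunction. Chousionis, Leykekhman, Urba\'nski and
Wendt \cite{CLUW} bound its derivatives for conformal systems by
complexification. Brown \cite{Brown} obtains sharp bounds of all orders for
complex continued fractions from a closed formula and a beta integral. Brown,
Chousionis, Leykekhman and Urba\'nski \cite{BCLU} treat continued fractions
in $\R^d$, reaching infinite alphabets by exhaustion.

Two observations about the functions $u_k=L_s^k1$ shorten the proof. First,
the interpolation inequality is linear, so it holds for each $u_k$. Induction
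then gives $A_s^k1\le u_k\le B_s^k1$ on the mesh. Thus (III) and (IV) do not
depend on (I) at all. Second, $C^m$ is a Banach algebra, so the ratio
$\|w\|_{C^m}/\min w$ behaves well under sums, products and composition with
contractions. This handles all derivatives at once, and a nested interval
argument shows that $L_s^kf/u_k$ converges geometrically to a constant. The
choice $f=u_1$ produces both $\lambda_s$ and $v_s$. The proofs of (I)--(IV)
use no fixed point theorem, no Arzel\`a--Ascoli theorem, no quasicompactness
criterion and no projective metric.

Several ingredients are borrowed. The matrices, the interpolation inequality,
the form of the weights for M\"obius maps, and the idea of estimating $v_s$
one word at a time are from \cite{FN}. The nested interval argument is a form
of the oscillation argument of Birkhoff and Hopf \cite{Birkhoff}, \cite{Hopf},
\cite{EN}, and is close to the proof of exponential convergence in
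\cite[Chapter 1]{Bowen}. Cone contraction was applied to transfer operators
by Ferrero and Schmitt \cite{FS} and by Liverani \cite{Liverani}. Dividing by
$L^k1$ in place of an eigenfunction is familiar from random systems; see
\cite{SVZ}. Bounding the essential spectral radius by Taylor approximation is
a standard device; compare \cite{Ruelle}. The proof of \eqref{allorders} is
the classical proof that a Gegenbauer polynomial is largest at $1$
\cite{Szego}. Our contribution is the route described in the previous
paragraph.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
recalls the dimension formula. Section~\ref{sec:scheme} presents the
approximation scheme, and Section~\ref{sec:exist} constructs the
eigenfunction. The derivative bounds are proved in Section~\ref{sec:1d} for
the line and in Section~\ref{sec:mobius} for M\"obius maps.
Section~\ref{sec:logconvex} treats the dependence on $s$ and the convergence
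of the bounds.

\section{Preliminaries}
\label{sec:prelim}

Let $S\subset\R^n$ be compact and let $\B$ be a nonempty finite or countable
set. Let $\theta_\beta:S\to S$ and $b_\beta:S\to(0,\infty)$ be continuous. We
consider those $s>0$ for which $\sum_\beta\max b_\beta^s<\infty$, and denote
their infimum by $\sigma$. For such $s$, \eqref{Ls} defines a bounded
positive operator on $C(S)$.

Let $\B_k$ be the set of words $\w=(\beta_1,\dots,\beta_k)$, and let $\w|j$
consist of the first $j$ letters of $\w$. Put
\[
\theta_\w=\theta_{\beta_k}\circ\dots\circ\theta_{\beta_1},\qquad
b_\w=\prod_{j=0}^{k-1}b_{\beta_{j+1}}\circ\theta_{\w|j}.
\]
The empty word gives the identity map and the weight $1$. Then
$b_{\beta\w}=b_\beta\cdot(b_\w\circ\theta_\beta)$, and
\begin{equation}
\label{uk}
L_s^kf=\sum_{\w\in\B_k}b_\w^s\cdot(f\circ\theta_\w),\qquad
u_k:=L_s^k1=\sum_{\w\in\B_k}b_\w^s .
\end{equation}
A positive operator attains its sup norm at the constant function $1$, so
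\begin{equation}
\label{gelfand}
\lambda_s=\lim_{k\to\infty}(\max u_k)^{1/k},\qquad
r(M)=\lim_{k\to\infty}(\max M^k1)^{1/k}
\end{equation}
for every nonnegative matrix $M$. In particular $\lambda_s\ge\min u_1>0$.
The contraction hypothesis is the following.

\smallskip
\noindent(H2.1) There are $\mu\ge1$ and $\kappa<1$ such that
$\Lip(\theta_\w)\le\kappa$ for all $\w\in\B_\mu$. We write
$c=\kappa^{1/\mu}$.
\smallskip

The invariant set $J$ consists of all limits
$\lim_k\theta_{\beta_1}\circ\dots\circ\theta_{\beta_k}(x)$. Two families of
examples are studied in \cite{FN}, both with $b_\beta=|\theta_\beta'|$.

In the \emph{one dimensional family}, $S$ is a finite union of disjoint
nondegenerate compact intervals, $\B$ is finite, and the $\theta_\beta$ are
$C^3$ maps with nonvanishing derivative which satisfy (H2.1).

In the \emph{M\"obius family}, $\B\subset\{\beta\in\C:\Re\beta\ge\gamma\}$
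with $\gamma\ge1$, and $\theta_\beta(z)=1/(z+\beta)$. These maps send the
open right half plane into the disc
$\Delta_\gamma=\{z:|z-1/(2\gamma)|<1/(2\gamma)\}$, and we take
$\Delta_\gamma\subset S\subset\{\Re z\ge0\}$. If $\B$ is real, we may instead
take $S=[0,a_0]$ with $a_0\ge1/\gamma$. In Section~\ref{sec:mobius} we check
(H2.1) and show that
\begin{equation}
\label{harnack}
b_\w(z)^s\le e^{2s|z-z'|/\gamma}\,b_\w(z')^s,\qquad \Re z,\ \Re z'\ge0 .
\end{equation}
Hence $\lambda_s$ does not depend on the choice of $S$, and $\log\lambda_s$
is the topological pressure of \cite{MU}.

The next result is \cite[Theorem 1.2]{NPL} in case (a), and
\cite[Theorem 3.15 and Section 6]{MU} in case (b), applied to the maps
$\theta_\w$, $\w\in\B_\mu$. It serves only to interpret $s_*$.

\begin{thm}
\label{thm:bowen}
Let $s_*=\inf\{s>\sigma:\lambda_s<1\}$. Then $\dim_H(J)=s_*$
\begin{enumerate}
\item[(a)] in the one dimensional family, if the $\theta_\beta$ are
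one-to-one on $J$ and the sets $\theta_\beta(J)$ are pairwise disjoint;
\item[(b)] in the M\"obius family, if $\B\subset\N+i\Z$.
\end{enumerate}
\end{thm}

\section{The approximation scheme}
\label{sec:scheme}

\subsection{The matrices}
A \emph{cell} is a nondegenerate closed box in $\R^n$ whose edges are
parallel to the axes and have length at most $h$. We fix $s$, write
$D_i=\partial/\partial x_i$, and assume:

\smallskip
\noindent(H3.1) $S$ is a finite union of cells. There are constants
$G,G_-,G_+\ge0$ such that each function $w=b_\w^s$ is $C^2$ on every cell and
satisfies
\[
|\nabla w|\le Gw,\qquad -G_-w\le D_i^2w\le G_+w\quad(1\le i\le n).
\]

Let $V$ be the set of vertices of the cells. To each $y\in S$ assign a cell
$\prod_i[p_i,q_i]$ containing it. For $f:V\to\R$, let $f^I(y)$ be the value
at $y$ of the multilinear interpolant of $f$ on that cell. Put
\begin{gather*}
\err_\pm(y)=\tfrac12G_\pm e^{G\sqrt n\,h}\sum_{i=1}^n(q_i-y_i)(y_i-p_i),\\
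e_h=\tfrac n8\max(G_+,G_-)\,e^{G\sqrt n\,h}h^2,
\end{gather*}
so that $0\le\err_\pm\le e_h$. Define matrices acting on $\R^V$ by
\begin{align*}
(A_sf)(x)&=\sum_{\beta\in\B}b_\beta(x)^s
[1-\err_+(\theta_\beta(x))]\,f^I(\theta_\beta(x)),\\
(B_sf)(x)&=\sum_{\beta\in\B}b_\beta(x)^s
[1+\err_-(\theta_\beta(x))]\,f^I(\theta_\beta(x)).
\end{align*}

\begin{thm}
\label{thm:matrix}
Assume (H3.1) and $e_h<1$. Then $A_s$ and $B_s$ are nonnegative, and
\[
r(A_s)\le\lambda_s\le r(B_s)\le\frac{1+e_h}{1-e_h}\,r(A_s).
\]
\end{thm}

\begin{proof}
Nonnegativity is clear, and the last inequality holds for the matrices entry
by entry. Let $w=b_\w^s$, and let $I_i$ denote linear interpolation in the
$i$th variable on the cell of $y$. We have
$I_1\cdots I_n-1=\sum_iI_1\cdots I_{i-1}(I_i-1)$. The error formula for
linear interpolation therefore gives
\[
w^I(y)-w(y)=\tfrac12\sum_i(q_i-y_i)(y_i-p_i)\,d_i,
\]
where $d_i$ is a convex combination of values of $D_i^2w$ on the cell. On the
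cell, the gradient bound gives
\begin{equation}
\label{cell}
\max w\le e^{G\sqrt n\,h}\min w\le e^{G\sqrt n\,h}w^I(y).
\end{equation}
Hence $(1-\err_+)w^I\le w\le(1+\err_-)w^I$ on $S$. Summing over $\w\in\B_k$,
we get the same inequalities for $u_k$. Since $u_{k+1}=L_su_k$, it follows
that
\begin{equation}
\label{step}
A_su_k\le u_{k+1}\le B_su_k\quad\text{on }V.
\end{equation}
By induction, $A_s^k1\le u_k\le B_s^k1$ on $V$. By \eqref{cell},
$\max_Vu_k\le\max_Su_k\le e^{G\sqrt n\,h}\max_Vu_k$. Now take $k$th roots and
use \eqref{gelfand}.
\end{proof}

\subsection{Examples in one and two dimensions}
For the one dimensional family, the constants in (H3.1) are given by
Theorem~\ref{thm:1d}. For the M\"obius family, Theorem~\ref{thm:mobius} gives
\[
G=\frac{2s}\gamma,\qquad G_+=\frac{2s(2s+1)}{\gamma^2},\qquad
G_-=\begin{cases}0&\text{on the line,}\\2s/\gamma^2&\text{in the plane.}
\end{cases}
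\]
The bounds for $b_\w^s$ in those theorems are direct calculations and do not
use Section~\ref{sec:exist}.

On the line these constants give the matrices of \cite[Section 3.1]{FN}. The
matrices of \cite[Section 4.2]{FN} correspond to the larger, hence also
admissible, values $G=\sqrt5\,s$ and $G_-=2s\gamma^{-2}(9+8s)/(8+8s)$. If
$\B$ is invariant under conjugation, then $u_k(\bar z)=u_k(z)$. One may then
mesh only the upper half of the disc and reflect image points into it, as in
\cite{FN}; this does not affect \eqref{step}.

\subsection{Truncation of infinite systems}
Theorem~\ref{thm:matrix} already allows $\B$ to be infinite, but computation
requires finite sums. Consider the M\"obius family, with $0\in V$. Choose a
finite set $\B'\subset\B$ and a number
\[
t\ge\max_{x\in V}\sum_{\beta\in\B\setminus\B'}|x+\beta|^{-2s}
\exp\Big(\frac{2s}{\gamma|x+\beta|}\Big).
\]
One choice is $t=e^{2s}\sum_{\beta\in\B\setminus\B'}\max b_\beta^s$, which
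tends to $0$ as $\B'$ exhausts $\B$. The constants $c_{R,s}$ of \cite{FN}
come from comparing the same tail with an integral. Define $A_s'$ and $B_s'$
by restricting the sums in $A_s$ and $B_s$ to $\B'$, and adding $tf(0)$ to
the second sum.

\begin{thm}
\label{thm:trunc}
If $e_h<1$, then
\begin{equation}
\label{delta}
(1-\delta)\lambda_s\le r(A_s')\le\lambda_s\le r(B_s')\le(1+\delta)\lambda_s,
\end{equation}
where $\delta=2e_h/(1-e_h)+t\,e^{2s\diam(S)/\gamma}/\min u_1$.
\end{thm}

\begin{proof}
Inequality \eqref{harnack} also holds for $u_k$. So the omitted terms of
$L_su_k$ have sum between $0$ and $tu_k(0)$ on $V$, and
$A_s'u_k\le u_{k+1}\le B_s'u_k$. The same inequality gives
$u_{k+1}\ge e^{-2s\diam(S)/\gamma}u_k(0)\,u_1$, whence
\[
(B_s'-A_s')u_k\le\frac{2e_h}{1-e_h}A_s'u_k+tu_k(0)\le\delta u_{k+1}.
\]
Thus also $A_s'u_k\ge(1-\delta)u_{k+1}$ and $B_s'u_k\le(1+\delta)u_{k+1}$.
Iterate these four inequalities and take $k$th roots as before. (The first
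inequality of \eqref{delta} is trivial if $\delta\ge1$.)
\end{proof}

\section{Existence of $C^m$ positive eigenfunctions}
\label{sec:exist}

In this section $|\cdot|$ is any norm on $\R^n$, and $|D^jf(x)|$ is the
corresponding norm of a $j$-linear form. Let $m\ge1$ and $S=\bar H$, where
$H$ is bounded, open and \emph{mildly regular}. This means that there are
$d_0,M>0$ such that any $x,y\in H$ with $|x-y|<d_0$ are joined in $H$ by a
Lipschitz path of length at most $M|x-y|$. We do not assume that $H$ is
connected.

Let $X=C^m(\bar H)$ be the Banach space of real functions on $H$ whose
derivatives of order at most $m$ extend continuously to $\bar H$. We use the
norm
\[
\|f\|=\sum_{j=0}^m\frac1{j!}\sup|D^jf| .
\]
Then $\|1\|=1$, and $\|fg\|\le\|f\|\,\|g\|$ by the Leibniz rule. Also
$\Lip(f)\le\max(M,2/d_0)\|f\|$, by integrating along a path when $|x-y|<d_0$.
We assume:

\smallskip
\noindent(H4.1) $\theta_\beta(H)\subset H$, and the components of the maps
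$\theta_\beta$ form a bounded subset of $X$.

\smallskip
\noindent(H4.2) $b_\beta^s\in X$, and
$\sup_\beta\|b_\beta^s\|/\min b_\beta^s<\infty$.
\smallskip

For finite $\B$ the uniform bounds are automatic, and (H2.1), (H4.1), (H4.2)
are exactly the hypotheses of \cite[Theorem 5.1]{FN}. Let $\Lambda_s$ be the
restriction of $L_s$ to $X$; it is bounded by the chain rule. Spectra refer
to complexifications. The essential spectral radius is
$\rho(\Lambda_s)=\lim_k(\inf_F\|\Lambda_s^k-F\|)^{1/k}$, where $F$ ranges
over compact operators. The other usual definitions give the same number
\cite{N70}.

\begin{thm}
\label{thm:exist}
Assume (H2.1), (H4.1) and (H4.2). There are a strictly positive $v_s\in X$
with $\Lambda_sv_s=\lambda_sv_s$, a linear functional $\nu$ on $X$ with
$\min f\le\nu(f)\le\max f$, and constants $C$ and $\tau<1$ such that
\begin{equation}
\label{gap}
\|\lambda_s^{-k}\Lambda_s^kf-\nu(f)v_s\|\le C\tau^k\|f\|,
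\qquad f\in X,\ k\ge0 .
\end{equation}
The eigenvalue $\lambda_s=r(\Lambda_s)$ is algebraically simple, the rest of
the spectrum of $\Lambda_s$ lies in $\{|z|\le\tau\lambda_s\}$, and
$\rho(\Lambda_s)\le c^m\lambda_s$. Every strictly positive continuous
eigenfunction of $L_s$ is a multiple of $v_s$.
\end{thm}

In the proof we replace $b_\beta$ by $b_\beta^s$ and drop $s$ from the
notation. Fix $a$ with $c<a<1$. The letter $C$ denotes constants which may
depend on $a$, but not on functions, points or words.

\begin{lem}
\label{lem:comp}
For $f\in X$, $\w\in\B_k$ and $x\in\bar H$,
\[
\|f\circ\theta_\w-f(\theta_\w(x))\|\le Ca^k\|f\|.
\]
\end{lem}

\begin{proof}
For $0<t\le1$ put $[f]=\Lip(f)+\sum_{j=2}^mt^{j-1}\sup|D^jf|$. Let
$\w\in\B_\mu$. Then $\Lip(f\circ\theta_\w)\le\kappa\Lip(f)$, and the chain
rule gives
\[
\sup|D^j(f\circ\theta_\w)|\le\kappa^j\sup|D^jf|+C\sum_{1\le i<j}\sup|D^if| .
\]
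Since $t^{j-1}\sup|D^if|\le t[f]$ for $1\le i<j$, we get
$[f\circ\theta_\w]\le(\kappa+Ct)[f]$ with $C$ independent of $t$. Fix $t$ so
small that $\kappa+Ct\le a^\mu$. Words of length less than $\mu$ increase
$[f]$ by a bounded factor. Cutting $\w\in\B_k$ into blocks, we therefore
obtain $[f\circ\theta_\w]\le Ca^k[f]$. Finally, $[f]\le C\|f\|$, and
$\|g-g(x)\|\le C[g]$ for every $g\in X$.
\end{proof}

For strictly positive $w\in X$ define $\chi(w)=\|w\|/\min w\ge1$.

\begin{lem}
\label{lem:dist}
There is a constant $K$ such that $\chi(b_\w)\le K$ and $\chi(u_k)\le K$ for
all $\w$ and $k$. Moreover, for strictly positive $f\in X$,
\[
\chi(\Lambda^kf)\le K\big(1+Ca^k\chi(f)\big).
\]
\end{lem}

\begin{proof}
We have $\chi(fg)\le\chi(f)\chi(g)$ and $\chi(\sum_iw_i)\le\sup_i\chi(w_i)$.
Lemma~\ref{lem:comp}, applied at a minimum point of $f\circ\theta_\w$, gives
$\chi(f\circ\theta_\w)\le1+Ca^k\chi(f)$ for $\w\in\B_k$. Hence
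\[
\chi(b_\w)\le K:=\prod_{j\ge0}\Big(1+Ca^j\sup_\beta\chi(b_\beta)\Big)<\infty .
\]
In particular $\sum_{\w\in\B_k}\|b_\w\|\le K\min u_k$, so the sums
\eqref{uk} converge in $X$. The other two assertions follow by applying the
same three rules to these sums.
\end{proof}

\begin{lem}
\label{lem:ratio}
There are $\tau<1$ and a linear functional $\nu$, with
$\min f\le\nu(f)\le\max f$, such that
\[
\|\Lambda^kf-\nu(f)u_k\|\le C\tau^k\|f\|\,\|u_k\|,\qquad f\in X,\ k\ge0.
\]
\end{lem}

\begin{proof}
Let $\K_t=\{w\in X:\|w\|\le t\min w\}$. By Lemma~\ref{lem:dist} there is
$N\ge1$ such that $\Lambda^k\K_{5K}\subset\K_{2K}$ for all $k\ge N$.

Let $\|f\|\le1$. Say that an interval $[\alpha,\alpha+d]$ \emph{brackets at
time $k$} if both $\Lambda^kf-\alpha u_k$ and $(\alpha+d)u_k-\Lambda^kf$
belong to $\K_{5K}$. Since $2\pm f\in\K_3$, the interval $[-2,2]$ brackets at
time $0$.

Suppose that $[\alpha,\alpha+d]$ brackets at time $k$, and let $l\ge k+N$.
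Then
\begin{equation}
\label{pq}
p=\Lambda^lf-\alpha u_l\in\K_{2K},\qquad
q=(\alpha+d)u_l-\Lambda^lf\in\K_{2K},\qquad p+q=du_l .
\end{equation}
One of $p$ and $q$ has norm at least $d\|u_l\|/2$; call it $w$. The function
$g=du_l/(8K)$ satisfies $\|g\|\le\|w\|/(4K)\le\frac12\min w$, so
\[
\|w-g\|\le(2K+\tfrac12)\min w\le(4K+1)\min(w-g).
\]
Thus $w-g\in\K_{5K}$. In other words, after one endpoint is moved inward by
$d/(8K)$, the interval brackets at time $l$.

Put $\tau=(1-1/(8K))^{1/N}$. By induction we obtain nested intervals, the
$j$th of which has length $4\tau^{jN}$ and brackets at time $jN$. Let
$\nu(f)$ be their common point. For $l\ge N$, use \eqref{pq} for the interval
with $j=\lfloor l/N\rfloor-1$. As $q\ge0$, we have
$\|p\|\le2K\min p\le2Kd\|u_l\|$, and so
\[
\|\Lambda^lf-\nu(f)u_l\|\le(2K+1)d\|u_l\|\le C\tau^l\|u_l\| .
\]
Enlarging $C$ covers $l<N$, and scaling covers all $f$. Since
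$\chi(u_l)\le K$, the estimate shows that $\nu(f)=\lim_l\Lambda^lf/u_l$.
Hence $\nu$ is linear and $\min f\le\nu(f)\le\max f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Put $r=\nu(u_1)>0$ and $w_k=r^{-k}u_k$. Lemma~\ref{lem:ratio} with $f=u_1$
gives
\[
\|w_{k+1}-w_k\|\le C\tau^k\|w_k\| .
\]
The positive ratios $\|w_{k+1}\|/\|w_k\|$ are thus $1+O(\tau^k)$, so
$\|w_k\|$ has a finite nonzero limit. It follows that $w_k$ converges in $X$,
with error $O(\tau^k)$, to some $v\ne0$. Passing to the limit in
$\Lambda w_k=rw_{k+1}$ and $\|w_k\|\le K\min w_k$, we find $\Lambda v=rv$ and
$\min v>0$. By \eqref{gelfand}, $r=\lambda$, and Lemma~\ref{lem:ratio}
becomes \eqref{gap}.

From \eqref{gap}, $\nu(v)=1$ and $\nu\circ\Lambda=\lambda\nu$. So
$X=\R v\oplus\ker\nu$ is an invariant splitting, and $\Lambda$ has spectral
radius at most $\tau\lambda$ on $\ker\nu$. This proves simplicity and the
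spectral gap. The operators $\lambda^{-k}L^k$ are uniformly bounded on
$C(\bar H)$, and polynomials are dense there. Hence $\nu$ extends to
$C(\bar H)$, and $\lambda^{-k}L^kf\to\nu(f)v$ uniformly for all continuous
$f$. If $f$ is a strictly positive eigenfunction, this limit is nonzero and
is a multiple of $f$. This proves uniqueness.

It remains to bound $\rho(\Lambda)$. Lemma~\ref{lem:comp}, applied to the
coordinate functions, gives $\diam\theta_\w(H)\le Ca^k$ and
$|D^i\theta_\w|\le Ca^k$ for $\w\in\B_k$ and $1\le i\le m$. Fix $x_0\in H$.
Let $T_\w f$ be the Taylor polynomial of $f$ of degree $m-1$ at
$\theta_\w(x_0)$, and let $g=f-T_\w f$. For large $k$, each point of
$\theta_\w(H)$ is joined to $\theta_\w(x_0)$ by a path in $H$ of length at
most $Ca^k$. Integrating repeatedly along this path, starting from
$D^mg=D^mf$, we get
\[
|D^jg|\le Ca^{k(m-j)}\|f\|\quad\text{on }\theta_\w(H),\qquad0\le j\le m .
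\]
In the chain rule for $g\circ\theta_\w$, each occurrence of $D^jg$ comes with
$j$ factors which are derivatives of $\theta_\w$. Therefore
$\|g\circ\theta_\w\|\le Ca^{km}\|f\|$. Now set
\[
F_kf=\sum_{\w\in\B_k}b_\w\cdot\big((T_\w f)\circ\theta_\w\big).
\]
We have $\sum_\w\|b_\w\|\le K\min u_k\le C\lambda^k$. So $F_k$ is a norm
convergent sum of finite rank operators, and
$\|\Lambda^k-F_k\|\le C(a^m\lambda)^k$. Thus $\rho(\Lambda)\le a^m\lambda$,
and we let $a$ decrease to $c$.
\end{proof}

Taking $f=1$ in \eqref{gap} shows that
$\lambda_s^{-k}\sum_{\w\in\B_k}b_\w^s\to v_s$ in $C^m$. In particular $v_s$
does not depend on $m$, and we obtain the following principle.

\begin{cor}
\label{cor:transfer}
Consider a nonstrict homogeneous linear inequality among values of $w$ and of
its derivatives of order at most $m$. If it holds for $w=b_\w^s$ for all
nonempty words $\w$, then it holds for $w=v_s$.
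\end{cor}

\section{Estimates for derivatives: the one dimensional case}
\label{sec:1d}

Let $H\subset\R$, let $\B$ be finite, and keep the hypotheses of
Theorem~\ref{thm:exist}. Put $\epsilon_k=\max_{\w\in\B_k}\Lip(\theta_\w)$ and
\begin{gather*}
E_1=\sum_{k\ge0}\epsilon_k,\qquad E_2=\sum_{k\ge0}\epsilon_k^2,\\
C_1=\sup\frac{|b_\beta'|}{b_\beta},\qquad
C_2=\sup\frac{|b_\beta''|}{b_\beta},\qquad M_0=\sup|\theta_\beta''|,
\end{gather*}
where the suprema are over $\B$ and $H$. Statements involving second
derivatives assume $m\ge2$.

\begin{thm}
\label{thm:1d}
For $w=b_\w^s$ and for $w=v_s$ we have $|w'|\le sC_1E_1w$ and
\[
-sE_2(C_1^2+C_2+C_1M_0E_1)\le\frac{w''}w
\le s^2C_1^2E_1^2+sE_2(C_2+C_1M_0E_1).
\]
If all $b_\w'$ are nonnegative, or all are nonpositive, the same is true of
$v_s'$.

If all $\theta_\beta$ and $b_\beta^s$ have nonnegative first and second
derivatives, then $w'\ge0$ and $w''\ge0$. In that case, for $j=1,2$, we have
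$v_s^{(j)}(x)>0$ wherever some $(b_\beta^s)^{(j)}(x)>0$.
\end{thm}

\begin{proof}
Let $\ell_\w=\log b_\w$. Differentiating
$\ell_{\beta\w}=\ell_\beta+\ell_\w\circ\theta_\beta$ gives
\begin{align*}
\ell_{\beta\w}'&=\ell_\beta'+(\ell_\w'\circ\theta_\beta)\,\theta_\beta',\\
\ell_{\beta\w}''&=\big[\ell_\beta''+(\ell_\w'\circ\theta_\beta)\,
\theta_\beta''\big]+(\ell_\w''\circ\theta_\beta)(\theta_\beta')^2 .
\end{align*}
Let $\w\in\B_k$. Iterating the first identity expresses $\ell_\w'$ as a sum,
over $0\le j<k$, of $\theta_{\w|j}'$ times a value of some $\ell_\beta'$.
Hence $|\ell_\w'|\le C_1E_1$. Iterating the second expresses $\ell_\w''$ as a
sum of $(\theta_{\w|j}')^2$ times a value of an expression of the bracketed
form. Since $\ell_\beta''=b_\beta''/b_\beta-(b_\beta'/b_\beta)^2$, each such
value lies between $-(C_1^2+C_2+C_1M_0E_1)$ and $C_2+C_1M_0E_1$. For
$w=b_\w^s$ we have $w'/w=s\ell_\w'$ and $w''/w=s^2(\ell_\w')^2+s\ell_\w''$,
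and the bounds follow.

Under the last hypothesis, the class of positive functions with
$w',w''\ge0$ is closed under products and under composition with each
$\theta_\beta$. It therefore contains every $b_\w^s$.
Corollary~\ref{cor:transfer} carries all these nonstrict inequalities over to
$v_s$. Finally, differentiating $\lambda_sv_s=L_sv_s$ gives
$\lambda_sv_s^{(j)}\ge\sum_\beta(b_\beta^s)^{(j)}\cdot(v_s\circ\theta_\beta)$
for $j=1,2$, which yields the strict ones.
\end{proof}

\section{The case of M\"obius transformations}
\label{sec:mobius}

We turn to the M\"obius family, where $b_\beta(z)=|z+\beta|^{-2}$ and $\B$ is
finite or countable with $\sum_\beta|\beta|^{-2s}<\infty$. Let $H$ be bounded,
open and mildly regular, with $\Delta_\gamma\subset H\subset\{\Re z>0\}$.
Write $z=x+iy$ and $(t)_j=t(t+1)\cdots(t+j-1)$. For a positive function $w$
put
\[
P_j=\frac{\gamma^j}w\frac{\partial^jw}{\partial x^j},\qquad
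Q_j=\frac{\gamma^j}w\frac{\partial^jw}{\partial y^j}.
\]

\begin{thm}
\label{thm:mobius}
Theorem~\ref{thm:exist} applies for every $m$, with $c=(\gamma^2+1)^{-1}$, so
$v_s$ is $C^\infty$. The functions $w=b_\w^s$ on $\{\Re z\ge0\}$ and $w=v_s$
on $\bar H$ satisfy \eqref{harnack}, with $w$ in place of $b_\w^s$, and
\begin{equation}
\label{allorders}
|D^jw|\le(2s)_j\,\gamma^{-j}w,\qquad j\ge1 .
\end{equation}
In particular $|P_j|,|Q_j|\le(2s)_j$. Furthermore,
\begin{gather*}
P_1\le0,\qquad P_2\ge-\frac s{4(s+1)},\qquad
P_3\le\frac{2s(2s+2)}{(s+2)^2},\\
|Q_1|\le s,\qquad-2s\le Q_2\le\frac{2s(2s+1)}4,\\
|Q_3|\le2s(2s+2)\max\Big\{\frac{25\sqrt5}{72},\frac{2s+1}8\Big\},\qquad
P_4,\,Q_4\ge-2s(2s+2)(3s+3).
\end{gather*}
If $\B\subset[\gamma,\Gamma]$, Theorem~\ref{thm:exist} also applies on
$H=(0,a_0)$, $a_0\ge1/\gamma$. There, for $w=v_s$ and for $w=b_\w^s$ with
$\w$ nonempty,
\begin{equation}
\label{real}
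\frac{(2s)_j}{(a_0+\Gamma+1/\gamma)^j}\le(-1)^j\frac{w^{(j)}}w
\le\frac{(2s)_j}{\gamma^j},\qquad j\ge1 .
\end{equation}
\end{thm}

\begin{proof}
We begin with $w=b_\w^s$, $\w$ nonempty. The identity
\[
(z+\beta)(\theta_\beta(z)+\zeta)=\zeta\,(z+\beta+1/\zeta)
\]
shows by induction that $w$ is a constant multiple of $|Z|^{-2s}$, where
$Z=z+\zeta$ and $\Re\zeta\ge\gamma$. If $\B\subset[\gamma,\Gamma]$, then
$\gamma\le\zeta\le\Gamma+1/\gamma$, which gives \eqref{real}.

Write $|Z|^{-2s}=Z^{-s}\bar Z^{-s}$ and differentiate in any $j$ unit
directions. The Leibniz rule and Vandermonde's identity give
\[
\frac{|D^jw|}w\le\sum_{l=0}^j\binom jl(s)_l(s)_{j-l}|Z|^{-j}
=(2s)_j|Z|^{-j}.
\]
This proves \eqref{allorders}. Integrating the case $j=1$ along a segment
proves \eqref{harnack}.

Next put $\gamma/Z=\xi+i\eta$. The condition $\Re Z\ge\gamma$ says that
$\eta^2\le\xi-\xi^2$. Thus $0\le\xi\le1$ and $|\eta|\le1/2$. For small real
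$t$,
\[
\frac{w(z+\gamma t)}{w(z)}=\big((1+t\xi)^2+t^2\eta^2\big)^{-s}
=\sum_{l\ge0}\binom{-s}l(t\eta)^{2l}(1+t\xi)^{-2s-2l}.
\]
Differentiating at $t=0$, we obtain
\begin{align*}
P_1&=-2s\xi,\\
P_2&=2s[(2s+1)\xi^2-\eta^2],\\
P_3&=2s(2s+2)\,\xi\,[3\eta^2-(2s+1)\xi^2],\\
P_4&=2s(2s+2)[(2s+1)(2s+3)\xi^4-6(2s+3)\xi^2\eta^2+3\eta^4].
\end{align*}
Replacing $(\xi,\eta)$ by $(-\eta,\xi)$ gives $Q_j$. The bounds on $P_1$,
$Q_1$ and $Q_2$ can now be read off. Substituting $\eta^2\le\xi-\xi^2$ gives
\[
P_2\ge2s[(2s+2)\xi^2-\xi],\qquad P_3\le2s(2s+2)\,\xi^2[3-(2s+4)\xi].
\]
The right sides are extremal at $\xi=1/(4s+4)$ and $\xi=1/(s+2)$
respectively, where they take the stated values. For $Q_3$ use
\[
|Q_3|\le2s(2s+2)\max\{3\xi^2|\eta|,\,(2s+1)|\eta|^3\},\qquad
\xi^4\eta^2\le\xi^5(1-\xi)\le5^5/6^6 .
\]
The brackets in $P_4$ and $Q_4$ are at least
\[
3\xi^4+3\eta^4-6(2s+3)\xi^2\eta^2\ge-12(s+1)\xi^2\eta^2\ge-3(s+1).
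\]

It remains to check the hypotheses of Theorem~\ref{thm:exist};
Corollary~\ref{cor:transfer} then gives the bounds for $v_s$. (H4.1) follows
from $|\theta_\beta^{(j)}|\le j!$. (H4.2) and the convergence of
$\sum_\beta\max b_\beta^s$ follow from \eqref{allorders} and \eqref{harnack}.
For (H2.1), let $Z=z+\beta$ with $\Re z\ge0$. Then
$|(\theta_{\beta'}\circ\theta_\beta)'(z)|=|1+\beta'Z|^{-2}$, and since
$|Z|\ge\gamma\ge1$,
\[
|1+\beta'Z|\ge|Z|\,\Re(\beta'+1/Z)\ge\gamma\,(|Z|+1/|Z|)\ge\gamma^2+1 .
\]
The half plane is convex, so (H2.1) holds with $\mu=2$ and
$\kappa=(\gamma^2+1)^{-2}$.
\end{proof}

\begin{remark}
For unmixed partial derivatives, \eqref{allorders} is proved for $j\le4$ in
\cite{FN} and for all $j$ in \cite{Brown}. The case $j=1$ improves the
constant $\sqrt5\,s/\gamma$ of \cite[Corollary 7.9]{FN} to $2s/\gamma$. If
$\B$ and $H$ are invariant under conjugation, then $v_s(\bar z)=v_s(z)$,
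because each $u_k$ has this symmetry.
\end{remark}

\section{Log convexity and convergence of the bounds}
\label{sec:logconvex}

Assume that $b_\w\le\kappa<1$ for all $\w\in\B_\mu$, and let
$c=\kappa^{1/\mu}$. In both families of Section~\ref{sec:prelim} this follows
from (H2.1), since $b_\w=|\theta_\w'|$. Let $A_s$ and $B_s$ denote the
matrices of either Theorem~\ref{thm:matrix} or Theorem~\ref{thm:trunc}. Both
pairs satisfy \eqref{delta}; for the first pair take $\delta=2e_h/(1-e_h)$.

\begin{thm}
\label{thm:dim}
On $(\sigma,\infty)$ the map $s\mapsto\lambda_s$ is log convex, continuous
and strictly decreasing, with limit $0$. For $s_1,s_2>\sigma$,
\[
r(A_{s_2})\ge1\ \text{ implies }\ s_2\le s_*,\qquad
r(B_{s_1})\le1\ \text{ implies }\ s_*\le s_1 .
\]
Suppose that $s_*>\sigma$, so that $\lambda_{s_*}=1$, and that \eqref{delta}
holds with one $\delta<1$ for all $s$ in an interval $I\subset(\sigma,\infty)$.
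Put $d=\log(1-\delta)/\log c$. Then, for $s\in I$,
\[
r(A_s)\ge1\ \text{ if }\ s\le s_*-d,\qquad
r(B_s)\le1\ \text{ if }\ s\ge s_*+d .
\]
\end{thm}

\begin{proof}
By H\"older's inequality, $u_k(x)=\sum_\w b_\w(x)^s$ is log convex in $s$. By
\eqref{gelfand} so is $\lambda_s$, which is therefore continuous. Since
$b_\w\le\kappa^k$ for $\w\in\B_{k\mu}$, \eqref{gelfand} also gives
\begin{equation}
\label{decay}
\lambda_t\le c^{\,t-s}\lambda_s,\qquad t\ge s>\sigma .
\end{equation}
So $\lambda_s$ decreases strictly to $0$, and the two implications follow
from $r(A_s)\le\lambda_s\le r(B_s)$. Finally $c^d=1-\delta$. By \eqref{delta}
and \eqref{decay}, $r(A_s)\ge(1-\delta)c^{-d}=1$ for $s\le s_*-d$, and
$r(B_s)\le(1+\delta)c^d\le1$ for $s\ge s_*+d$.
\end{proof}

Because $\lambda_s\ge\min u_1$, the condition $s_*>\sigma$ holds whenever
$\B$ is finite with at least two elements. It also holds in the M\"obius
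family if $\sum_\beta|\beta|^{-2\sigma}=\infty$. This includes the two
infinite examples of \cite{FN}, namely $\N+i\Z$ and $\N+i(\N\cup\{0\})$, for
which $\sigma=1$.

The constants $G$ and $G_\pm$ are bounded on compact intervals of $s$. Hence
the method locates $s_*$ to within $O(h^2)$, or to within $O(h^2+t)$ after
truncation. Under the hypotheses of Theorem~\ref{thm:bowen}, these are bounds
for $\dim_H(J)$. This completes the proof of (I)--(IV).

\begin{remark}
To justify the power method, \cite[Section 8]{FN} also shows that, for small
$h$, the spectral radii of $A_s$ and $B_s$ are simple and strictly dominant
eigenvalues. The setting is a uniform mesh on an interval, with
$\Lip(\theta_\beta)\le c<1$. We have not needed this fact, but the cone used
there gives it quickly. Let $M$ be either matrix of
Theorem~\ref{thm:matrix}, and put $t=(G+1)/(1-c)$. Let $P$ be the cone of
vectors $f\ge0$ with $f(x)\le(1+th)f(x')$ for all neighboring mesh points
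$x,x'$. For $f\in P\setminus\{0\}$ we have $|(f^I)'|\le tf^I$. So neighboring
entries of $Mf$ are positive and have ratio at most
\[
e^{(G+ct)h}/(1-e_h)=1+(t-1)h+O(h^2).
\]
For small $h$, therefore, $M$ maps $P\setminus\{0\}$ into the interior of the
closed pointed cone $P$. By the finite dimensional Kre{\u\i}n--Rutman theorem
\cite{KR}, the spectral radius of such a matrix is an algebraically simple
eigenvalue, has an eigenvector in the interior of $P$, and exceeds the
modulus of every other eigenvalue.
\end{remark}

\end{document}
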